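\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tw}{\operatorname{tw}}

\begin{document}

\begin{center}
{\LARGE\bf Geometric series of mean value operators and the range of validity of Veech's conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Veech conjectured that a non-negative function on a bounded domain of $\R^d$ is harmonic if its value at each point $x$ is its mean over one ball $B(x,r(x))$, where $r$ is locally bounded away from zero. Hansen and Nadirashvili disproved this for $d\ge2$. Using the geometric series of the averaging operator, we determine how fast $r$ may decay in terms of the distance $\rho$ to the boundary. For $d\ge3$ the condition $r\ge c\rho^\beta$ makes the conjecture true in all bounded domains exactly when $\beta\le(d-1)/(d-2)$. In the plane the condition $r\ge c\exp(-\rho^{-\beta})$ does so exactly when $\beta\le1$. If $r\le\lambda\rho$ with $\lambda<1$, the critical decay is $\exp(-\rho^{-\gamma})$, with an explicit $\gamma$, for $d\ge3$, and is given by a tower of exponentials for $d=2$. No regularity of $r$ is assumed.

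\textit{Key words:} positive linear operators, geometric series, restricted mean value property, Veech's conjecture, Harnack inequality.
\end{abstract}

\section{Introduction. Basic notions}

Let $U$ be a bounded domain in $\R^d$, $d\ge2$, and let $\rho(x)$ be the distance from $x$ to $\partial U$. Write $A_{x,t}$ for normalized Lebesgue measure on the open ball $B(x,t)$. A function $r$ with $0<r\le\rho$ determines a positive linear operator and its geometric series,
\begin{equation}\label{L}
L(f)(x)=A_{x,r(x)}(f),\qquad S_L=\sum_{n=0}^\infty L^n .
\end{equation}
A finite Lebesgue measurable function $f$ with $L(f)=f$ everywhere is called \emph{$r$-median}. Non-negative harmonic functions are $r$-median for every $r$.

The converse question has a long history, including \cite{Kel}, \cite{Ba}, \cite{He}, \cite{V1}; see the surveys \cite{NV}, \cite{Ku}. For functions with a harmonic majorant it was answered by Hansen and Nadirashvili.

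\medskip\noindent{\bf Theorem A} \cite{HN1}. {\it Let $r$ be bounded away from zero on compact sets. If $f$ is $r$-median and $|f|\le h$ for some harmonic $h$, then $f$ is harmonic.}

\medskip
In 1975 Veech \cite{V2} conjectured that the same holds with $f\ge0$ in place of $|f|\le h$. This is true on an interval \cite{Hu}, but not in general.

\medskip\noindent{\bf Theorem B} \cite{HN2}. {\it Veech's conjecture is false in every dimension $d\ge2$.}

\medskip
This leaves the problem of deciding which lower bounds on $r$ make the conjecture true. The positive results known to us (\cite{V2}, see also \cite{CV}, \cite{NV}) control the variation of $r$, by conditions of Lipschitz type or by comparability with $\rho$. In this paper $r$ may be completely irregular. For $\beta,\gamma>0$ and $0<\lambda<1$ put
\[
\begin{array}{lll}
d\ge3:&\xi_\beta(t)=t^\beta,&\beta_*=\dfrac{d-1}{d-2},\\[2ex]
&\zeta_\gamma(t)=\exp(-t^{-\gamma}),&\gamma_*=\log\dfrac{2d-2}{d-2}\Big/\log\dfrac1{1-\lambda};\\[2.5ex]
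d=2:&\xi_\beta(t)=\exp(-t^{-\beta}),&\beta_*=1,\\[1ex]
&\zeta_\gamma(t)=1/\tw\big(\lceil\gamma\log^+(1/t)\rceil\big),\quad&\gamma_*=1\Big/\log\dfrac1{1-\lambda},
\end{array}
\]
where $\tw(0)=1$ and $\tw(n+1)=e^{\tw(n)}$. We prove the following.
\begin{itemize}
\item Under $c\,\xi_\beta(\rho)\le r\le\rho$, Veech's conjecture holds in all bounded domains if and only if $\beta\le\beta_*$ (Theorems \ref{T3} and \ref{T5}).
\item Under $c\,\zeta_\gamma(\rho)\le r\le\lambda\rho$, it holds in every bounded domain if $\gamma<\gamma_*$ and fails in every bounded domain if $\gamma>\gamma_*$ (Theorems \ref{T4} and \ref{T6}).
\end{itemize}

The method comes from Abel, Ivan and P\u alt\u anea \cite{AIP}. For operators on $[0,1]$ they control the geometric series by a quadratic weight, use it to invert $I-L$, and compare the inverse with the Green operator of $-d^2/dx^2$. An inverse Voronovskaya theorem results. We carry out this programme for (\ref{L}) and the Laplacian, with series that are stopped on suitable sets.

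Comparisons of ball averages with Green potentials go back to \cite{Ba} and \cite{HN1}. We also use the filling scheme of Chacon and Ornstein \cite{CO}, and the passage from a growth lemma to a local bound of Krylov and Safonov \cite{KS}. Our counterexamples are explicit, quantitative counterparts of those in \cite{HN2}. Theorems A and B are not used in the proofs. For classical potential theory we refer to \cite{AG}, \cite{BH}.

We use the following notation.
\begin{description}\setlength{\itemsep}{0ex}
\item[$c,\,C$] are positive constants, depending only on $d$ unless stated otherwise;
\item[$Q(x)$] is the ball $B(x,\rho(x)/8)$;
\item[$G$] is the Green function of $U$, normalized by $-\Delta G(\cdot,y)=\delta_y$, and $G\omega$ is the potential of a measure $\omega$;
\item[$\psi$] is the function $R^2-|x|^2$, where $U\subset B(0,R)$;
\item[$\kappa(s)$] is $s^{2-d}$ if $d\ge3$ and $\log(e/s)$ if $d=2$, for $0<s\le1$;
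\item[$\mu L$] is the measure $f\mapsto\mu(L(f))$, identified with its density $z\mapsto\int 1_{B(y,r(y))}(z)\,|B(y,r(y))|^{-1}d\mu(y)$.
\end{description}

Let $g_{x,t}$ be the Newtonian (or logarithmic) potential of $\delta_x-A_{x,t}$. It vanishes outside $B(x,t)$, and inside
\[
g_{x,t}(z)=\frac{t^{2-d}}{|S^{d-1}|}\int_{|z-x|/t}^1(s^{1-d}-s)\,ds .
\]
If $u$ is a difference of locally bounded superharmonic functions near $\overline{B(x,t)}$ and $-\Delta u=\omega$, then
\begin{equation}\label{rep}
u(x)-A_{x,t}(u)=\int g_{x,t}\,d\omega .
\end{equation}
For $u\ge0$ superharmonic on $U$ this extends to $t=\rho(x)$ by monotone convergence. The formula for $g_{x,t}$ gives, for $z\in B(x,t)$,
\begin{gather}
g_{x,t}(z)\ge c\,t^{-d}(t-|z-x|)^2,\qquad
g_{x,t}(z)\le C_\delta\,t^{-d}(t-|z-x|)^2\ \text{ if }|z-x|\ge\delta t,\label{edge}\\
g_{x,t}(z)\ge c\,t^{2-d}\kappa(|z-x|/t)\ \text{ if }|z-x|\le t/2.\label{pole}
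\end{gather}
Since $g_{x,t}$ is radially decreasing, we also have, for $a=A_{x,t}(E)>0$, $s\le t$ and any $z$,
\begin{equation}\label{rear}
\int_Eg_{x,t}\le Ct^2a\,\kappa(a^{1/d}),\qquad A_{z,s}(g_{x,t})\le Ct^{2-d}\kappa(s/t).
\end{equation}
We will often use that $t-|z-x|\le\rho(z)$ when $z\in B(x,t)\subset U$.

\section{Operators from the class $\mathcal M$ and their iterates}

\begin{definition}
The class $\mathcal M$ consists of the operators (\ref{L}) for which $r$ is a Borel function, bounded away from zero on compact subsets of $U$. For $L\in\mathcal M$, let $\mathcal I_L$ be the set of finite Borel functions $f\ge0$ with $L(f)=f$.
\end{definition}

\begin{theorem}\label{T1}
Let $L\in\mathcal M$. Then:
\begin{itemize}
\item[$(i)$] $S_L(r^2)\le\frac{d+2}d\psi$, and $L^n(1_K)\to0$ pointwise for every compact $K\subset U$;
\item[$(ii)$] if $u\ge0$ is locally bounded and superharmonic, with greatest harmonic minorant $h$, then $L^n(u)\downarrow h$. Equivalently, $S_L((I-L)u)=u-h$.
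\end{itemize}
\end{theorem}

\noindent{\bf Proof.} $(i)$ We have $(I-L)\psi=\frac d{d+2}r^2$ and $\psi\ge0$, so the partial sums telescope. The second claim follows because $\inf_Kr>0$.

$(ii)$ Since $L(u)\le u$ and $L(h)=h$, the sequence decreases and stays above $h$. Let $D$ be a regular open set with $\overline D\subset U$, and let $u_D$ be the Poisson modification of $u$ in $D$. Then $u\le u_D+1_D\sup_Du$, so $\lim L^n(u)\le u_D$ by $(i)$. Finally, $u_D\downarrow h$ as $D\uparrow U$. \hfill$\Box$

\begin{lemma}\label{L1}
Let $L\in\mathcal M$ and $f\in\mathcal I_L$. Let $u=G\omega$ be continuous, with $\omega$ carried by a compact set $Z\subset U$. If $u\le f$ on $E=\bigcup_{z\in Z}Q(z)$, then $u\le Cf$ on $U$.
\end{lemma}

\noindent{\bf Proof.} Put $w(x)=\int1_{Q(z)}(x)\rho(z)^{2-d}d\omega(z)$. It vanishes off $E$. If $x\in Q(z)$, then $|x-z|<\rho(x)/7$. Hence (\ref{rep}) and (\ref{edge}) give $w(x)\le C\int g_{x,\rho(x)}d\omega\le Cu(x)$.

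Let $y\notin E$, $t=r(y)$ and $z\in Z\cap B(y,t)$. Then $t>|z-y|\ge\rho(z)/8$, and therefore $t\le|z-y|+\rho(z)\le9|z-y|$. By (\ref{edge}),
\[
g_{y,t}(z)\le Ct^{-d}\rho(z)^2\le C_1\rho(z)^{2-d}A_{y,t}(Q(z)).
\]
Integrating against $\omega$, we get $u(y)-L(u)(y)\le C_1L(w)(y)$.

Thus $v=u+C_1w$ satisfies $v\le L(v)$ off $E$, and $v\le C_2u$ on $U$. The function $v_0=(v-C_2f)^+$ vanishes on $E$, so $v_0\le L(v_0)$ everywhere. Hence $v_0\le C_2L^n(u)$, which tends to $0$ by Theorem \ref{T1}. \hfill$\Box$

\section{Stopped geometric series}

We first stop the series when it reaches a level set.

\begin{lemma}\label{L2}
Let $B=B(x_0,s)$ and let $t:B(x_0,2s)\to(0,5s]$ be a Borel function with positive infimum. Let $v\ge0$ be a finite Borel function on $\R^d$ with $A_{y,t(y)}(v)\le v(y)$ for $y\in B(x_0,2s)$. If $\tau>0$ and $a=|B\cap\{v>\tau\}|/|B|>0$, then
\[
\frac{\tau\,a}{\kappa(a^{1/d})}\le C\inf_Bv .
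\]
\end{lemma}

\noindent{\bf Proof.} We may take $x_0=0$, $s=1$. Put $E=B\cap\{v>\tau\}$ and $W=B(0,2)\setminus E$, and let $L$ denote averaging with the radii $t$. It suffices to bound $v(x)$ from below for $x\in B\setminus E$. Define
\[
\nu_0=\delta_x,\quad\nu_{n+1}=(\nu_nL)|_W,\quad\mu=\sum_{n\ge0}\nu_n,\quad\pi=(\mu L)|_{\R^d\setminus W}.
\]
Telescoping with the weight $49-|z|^2$ gives $\int t^2d\mu\le C$. So $\mu$ is finite, and
\begin{equation}\label{bal}
\mu(w-L(w))=w(x)-\pi(w)\qquad\text{for bounded Borel }w.
\end{equation}
Telescoping with $v$ gives $\pi(v)\le v(x)$. Hence, with $a_y=A_{y,t(y)}(E)$,
\[
p:=\pi(E)=\int a_y\,d\mu(y)\le v(x)/\tau .
\]

Let $E'$ be the set of $z\in E$ such that $A_{z,\sigma}(E)\ge\eta a$ for all $0<\sigma\le5$. By the Besicovitch covering theorem, $|E\setminus E'|\le C\eta a$. Fix $\eta=\eta(d)$ so that $|E'|\ge|E|/2$. We claim that
\begin{equation}\label{claim}
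\int_{E'}g_{y,t(y)}\le Ca_y\,\kappa(a^{1/d}).
\end{equation}
If $E'$ misses $B(y,t(y)/2)$, this follows from (\ref{edge}). Otherwise $a_y\ge2^{-d}\eta a$, and it follows from (\ref{rear}).

Let $w$ be the Green potential of $1_{E'}$ in $B(0,2)$, extended by zero. Then $0\le w\le C$, $w(x)\ge ca$, and $-\Delta w\le1_{E'}$ on $\R^d$. Also $\pi(w)\le Cp$. By (\ref{rep}), (\ref{bal}) and (\ref{claim}),
\[
ca\le w(x)\le Cp+Cp\,\kappa(a^{1/d}).
\]
Since $\kappa\ge1$, the lemma follows. \hfill$\Box$

\medskip
For $f\in\mathcal I_L$ we write from now on
\[
F(x)=\inf_{Q(x)}f .
\]
This function is upper semicontinuous, and $F\le f$. Put $\theta=\frac{d-2}{2d-2}$. For $T\ge2$ let $\Phi(T)=T^\theta$ if $d\ge3$, and $\Phi(T)=\log^2T$ if $d=2$.

\begin{corollary}\label{C1}
Let $L\in\mathcal M$, $f\in\mathcal I_L$ and $x\in U$. Then:
\begin{itemize}
\item[$(i)$] $cF(x)\le F(y)\le CF(x)$ for $y\in Q(x)$;
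\item[$(ii)$] if $T\ge2$ and $f\le TF$ on a Borel set $W\subset Q(x)$, then $\int_Wf\le C\Phi(T)F(x)\rho(x)^d$.
\end{itemize}
\end{corollary}

\noindent{\bf Proof.} Extend $f$ by zero and apply Lemma \ref{L2} in $B=B(x,\rho(x)/3)$.

$(i)$ For $y\in Q(x)$, the ball $Q(y)$ fills a fixed proportion of $B$. Hence $\inf_Bf\le F(y)\le C\inf_Bf$.

$(ii)$ We may assume $F(x)>0$. For $\tau\ge2$, the proportion of $B$ on which $f>\tau F(x)$ is at most $C\tau^{\theta-1}$ if $d\ge3$, and at most $C\tau^{-1}\log\tau$ if $d=2$. Integrate over $\tau\le CT$. \hfill$\Box$

\medskip
The lower bound on $r$ enters through the next lemma. Here the series is stopped so as to fill a prescribed density.

\begin{lemma}\label{L3}
Let $L\in\mathcal M$ and $r\ge\ell(\rho)$, where $\ell$ is non-decreasing and $0<\ell(t)\le t/8$. Put $b(z)=\kappa\big(\ell(\rho(z)/3)/\rho(z)\big)$. Then, for $f\in\mathcal I_L$ and $x\in U$,
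\[
\int_{B(x,\rho(x))}\min\Big\{1,\frac{\rho(x)}{\rho(z)b(z)}\Big\}f(z)\,dz\le C\rho(x)^dF(x).
\]
\end{lemma}

\noindent{\bf Proof.} {\bf Step 1.} Fix $z\in U$, $m=\ell(\rho(z)/3)$ and $0<\varepsilon\le1/4$. We show that, for $y\in U$ and $t=r(y)$,
\begin{equation}\label{ker}
A_{z,\varepsilon m}(g_{y,t})\le C\varepsilon^2A_{z,m}(g_{y,t})+C_\varepsilon\,\rho(z)^2b(z)\frac{1_{B(y,t)}(z)}{|B(y,t)|}.
\end{equation}
We may assume that $B(y,t)$ meets $B(z,\varepsilon m)$. Then $\rho(z)\le2\rho(y)+\varepsilon m$, so $\rho(y)\ge\rho(z)/3$ and $t\ge m$.

Suppose $z\notin B(y,t)$. By (\ref{edge}), $g_{y,t}\le Ct^{-d}\varepsilon^2m^2$ on $B(z,\varepsilon m)$. On the other hand, $B(z,m)$ contains a ball of radius $m/8$ lying in $B(y,t-m/4)$, and there $g_{y,t}\ge ct^{-d}m^2$. So the first term in (\ref{ker}) suffices.

Suppose $z\in B(y,t)$. If $t\le4\rho(z)$, use (\ref{rear}) and $t^2\kappa(\varepsilon m/t)\le C_\varepsilon\rho(z)^2b(z)$. If $t>4\rho(z)$, then (\ref{edge}) gives $g_{y,t}\le Ct^{-d}\rho(z)^2$ on $B(z,\varepsilon m)$. In both cases the second term suffices.

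\medskip
{\bf Step 2.} Let $B=B(x,\rho(x))$, $x'\in Q(x)$ and $\vartheta=2^{-d-1}1_B/|B|$. Every superharmonic $u\ge0$ satisfies
\[
A_{x,\rho(x)}(u)\le A_{x,\rho(x)/4}(u)\le2^dA_{x',\rho(x)/2}(u)\le2^du(x'),
\]
so that $\int u\vartheta\le u(x')/2$. Starting from $\mu_0=0$, define densities
\[
\Sigma_n=(\delta_{x'}+\mu_n)L,\qquad\pi_n=\min\{\Sigma_n,\vartheta\},\qquad\mu_{n+1}=\Sigma_n-\pi_n .
\]
By induction, $0\le\mu_{n+1}-\mu_n\le\delta_{x'}L^{n+1}$. In particular $\Sigma_n$ increases to a limit $\Sigma$. For $u$ bounded, and also for $u=f$, the definitions give
\begin{equation}\label{fill}
u(x')=(\delta_{x'}+\mu_n)(u-L(u))+\pi_n(u)+(\mu_{n+1}-\mu_n)(u).
\end{equation}
Taking $u=f$ and letting $n\to\infty$, we obtain
\begin{equation}\label{low}
f(x')\ge\int f\min\{\Sigma,\vartheta\}.
\end{equation}

\medskip
{\bf Step 3.} Let $z\in B$ and consider the bounded potentials $u_1=GA_{z,\varepsilon m}$ and $u_2=GA_{z,m}\le u_1$. By (\ref{rep}), the two averages in (\ref{ker}) are $(u_1-L(u_1))(y)$ and $(u_2-L(u_2))(y)$. Integrate (\ref{ker}) against $\delta_{x'}+\mu_n$ and apply (\ref{fill}) to $u_1$ and $u_2$. This gives
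\[
u_1(x')\le C\varepsilon^2u_1(x')+C_\varepsilon\rho(z)^2b(z)\Sigma_n(z)+\tfrac12u_1(x')+L^{n+1}(u_1)(x').
\]
Fix $\varepsilon$ with $C\varepsilon^2\le1/4$. By Theorem \ref{T1}, $\Sigma(z)\ge c\,u_1(x')/(\rho(z)^2b(z))$.

Comparison with the Green function of $B$ gives $G(x',w)\ge c\rho(x)^{1-d}(\rho(x)-|w-x|)$ for $w\in B$. The ball $Q(z)$ contains a ball of radius $\rho(z)/32$ on which $\rho(x)-|w-x|\ge\rho(z)/32$. Hence
\[
u_1(x')\ge A_{z,\rho(z)/8}(G(x',\cdot))\ge c\rho(z)\rho(x)^{1-d}.
\]
Thus $\Sigma(z)\ge c\rho(x)^{1-d}/(\rho(z)b(z))$. Insert this in (\ref{low}) and take the infimum over $x'\in Q(x)$. \hfill$\Box$

\section{Estimates of median functions}

\begin{theorem}\label{T2}
For $L\in\mathcal M$ and $f\in\mathcal I_L$ there is a superharmonic function $u$ on $U$ with $cF\le u\le CF$.
\end{theorem}

\noindent{\bf Proof.} By Corollary \ref{C1}$(i)$, a suitable multiple $F_0$ of $x\mapsto A_{x,\rho(x)/8}(F)$ is continuous and satisfies $cF\le F_0\le F$. We may assume $F_0\not\equiv0$.

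Let $\varphi\not\equiv0$ be continuous with compact support, $0\le\varphi\le F_0$, and let $u$ be its least superharmonic majorant. Then $u$ is a continuous potential, whose Riesz measure is carried by the compact set $Z=\{u=\varphi\}$.

For $z\in U$ let $H$ be the Poisson integral of $u$ in $B'=B(z,\rho(z)/2)$, and let $M=\sup_{B'}\varphi$. Corollary \ref{C1}$(i)$, applied a bounded number of times, gives $M\le CF(z)$. Replacing $u$ by $\min\{u,H+M\}$ in $B'$ produces another superharmonic majorant of $\varphi$. Therefore $H\le u\le H+M$ in $B'$, and Harnack's inequality for $H$ yields
\begin{equation}\label{har}
\sup_{Q(z)}u\le C\big(\inf_{Q(z)}u+F(z)\big).
\end{equation}

For $z\in Z$ we have $u(z)\le F(z)$, so $u\le CF(z)\le Cf$ on $Q(z)$. By Lemma \ref{L1}, $u\le Cf$ on $U$. Now (\ref{har}) gives $u\le CF$ on $U$. Let $\varphi$ increase to $F_0$. \hfill$\Box$

\medskip
If $r\le\lambda\rho$, where $0<\lambda\le1$, put
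\[
\mathcal A(y)=\rho(y)^{-d}\int_{B(y,\lambda\rho(y))}f .
\]

\begin{lemma}\label{L4}
Let $L\in\mathcal M$, $r\le\lambda\rho$, $f\in\mathcal I_L$ and $0<\eta\le\lambda/8$. Then, for $x\in U$,
\[
f(x)\le C\eta^{-d}\sup\{\mathcal A(y):|y-x|<\eta\rho(x)\}.
\]
\end{lemma}

\noindent{\bf Proof.} Let $N$ be the supremum, which we may assume finite. Put $R_0=\eta\rho(x)$ and $\delta(y)=1-|y-x|/R_0$. Since $r$ is bounded below on $B(x,R_0)$, the number $S=\sup_{B(x,R_0)}\delta^df$ is finite. Also $f(x)\le S$, and we may assume $S>0$.

Let $0<\varepsilon<1/10$ be small, depending only on $d$. Choose $\bar x$ such that $M=f(\bar x)$ satisfies $\delta(\bar x)^dM\ge(1-\varepsilon)S$, and put $s=\varepsilon\delta(\bar x)R_0$. On $B(\bar x,3s)$ we have
\[
f\le M':=(1-\varepsilon)^{-1}(1-3\varepsilon)^{-d}M\le(1+C\varepsilon)M .
\]
For $y\in B(\bar x,2s)$ and $s\le t\le\lambda\rho(y)$,
\[
A_{y,t}(f)\le C(\rho(x)/s)^dN\le C(\varepsilon\eta)^{-d}NM/S .
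\]

Suppose the right side is at most $M/4$. Then $f\le M/2$ on at least half of $B(\bar x,s)$, and $f(y)\le M/4$ whenever $y\in B(\bar x,2s)$ and $r(y)\ge s$. Define $v=\min\{M'-f,M/2\}$ on $B(\bar x,3s)$, $v=0$ elsewhere, and $t=\min\{r,s\}$. Then $A_{y,t(y)}(v)\le v(y)$ on $B(\bar x,2s)$. This holds by concavity where $r(y)<s$, and because $v(y)=M/2$ elsewhere.

Lemma \ref{L2}, with $\tau=M/4$ and $a\ge1/2$, gives $cM\le v(\bar x)\le C\varepsilon M$. This is false for small $\varepsilon$. Hence $S\le C\eta^{-d}N$. \hfill$\Box$

\begin{lemma}\label{L5}
Let $L\in\mathcal M$. Suppose there is $K$ such that $f\le KF$ for every $f\in\mathcal I_L$. Then every $f\in\mathcal I_L$ is harmonic.
\end{lemma}

\noindent{\bf Proof.} Let $u$ be given by Theorem \ref{T2}, and let $h$ be its greatest harmonic minorant. By Theorem \ref{T1},
\[
f=L^n(f)\le CKL^n(u)\to CKh,\qquad h\le u\le Cf .
\]
So there is a harmonic $h_1$ with $\delta f\le h_1\le f$, where $\delta>0$ does not depend on $f$. Repeat the argument with $f-h_1\in\mathcal I_L$, and so on. We obtain non-negative harmonic functions $h_j$ with $0\le f-\sum_{j\le n}h_j\le(1-\delta)^nf$. By Harnack's theorem, $f$ is harmonic. \hfill$\Box$

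\section{Inverse mean value theorems}

We first dispose of measurability. Let $\ell$ be as in Lemma \ref{L3}, let $\ell(\rho)\le r\le\lambda\rho$, and let $f\ge0$ be $r$-median. Then $f$ is locally integrable. Choose a Borel function $f_0=f$ a.e. The set of pairs $(x,t)$ with $\ell(\rho(x))\le t\le\lambda\rho(x)$ and $A_{x,t}(f)=f_0(x)$ is Borel, and almost all its sections are non-empty. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke}, it has a Borel selection $r_1$ outside a Borel null set. On that null set put $r_1=\ell(\rho)$.

The function $f_1(x)=A_{x,r_1(x)}(f)$ is finite, Borel, equal to $f$ a.e., and $r_1$-median. If it is harmonic, then $f(x)=A_{x,r(x)}(f_1)=f_1(x)$ for all $x$. So in the next two proofs we may assume $L\in\mathcal M$ and $f\in\mathcal I_L$. By Lemma \ref{L5}, it is enough to prove $f\le KF$ with $K$ independent of $f$.

\begin{theorem}\label{T3}
Let $U\subset\R^d$ be a bounded domain, $c_0>0$ and $0<\beta\le\beta_*$. If $c_0\xi_\beta(\rho)\le r\le\rho$, then every non-negative $r$-median function on $U$ is harmonic.
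\end{theorem}

\noindent{\bf Proof.} Take $\lambda=1$ and $\ell(t)=\min\{c_0\xi_\beta(t),t/8\}$, and let $D$ be the diameter of $U$. The condition $\beta\le\beta_*$ implies that $\rho b$ is bounded on $U$. Lemma \ref{L3} then shows that $\mathcal A$ is at most a constant times $F/\rho$. By Lemma \ref{L4} and Corollary \ref{C1}$(i)$, the estimate
\begin{equation}\label{it}
f\le K(D/\rho)^sF\quad\text{on }U
\end{equation}
holds with $s=1$ and some $K\ge1$.

Suppose that (\ref{it}) holds for some $0<s\le1$ and $K\ge1$. Since $\Phi(T)\le CT^{1/2}$, Corollary \ref{C1}$(ii)$ gives
\[
\rho(z)^{-d}\int_{Q(z)}f\le CK^{1/2}(D/\rho(z))^{s/2}F(z).
\]
Integrate this over $z\in B=B(x,\rho(x))$. For $w\in B$, the set $B\cap B(w,\rho(w)/9)$ has measure at least $c\rho(w)^d$, and $w\in Q(z)$ for all its points $z$. So the integral of the left side is at least $c\int_Bf$. With $u$ from Theorem \ref{T2}, we get
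\[
\int_Bf\le CK^{1/2}\int_B\Big(\frac D{\rho(x)-|z-x|}\Big)^{s/2}u(z)\,dz
\le CK^{1/2}\Big(\frac D{\rho(x)}\Big)^{s/2}\rho(x)^du(x).
\]
The last step uses that the means of $u$ over spheres centred at $x$ do not exceed $u(x)$. The constants do not depend on $s$.

Since $u\le CF$, Lemma \ref{L4} now gives (\ref{it}) with $(K,s)$ replaced by $(C_1K^{1/2},s/2)$, where $C_1=C_1(d)\ge1$. Iterating, we obtain $f\le C_1^2F$. \hfill$\Box$

\begin{theorem}\label{T4}
Let $U\subset\R^d$ be a bounded domain, $c_0>0$, $0<\lambda<1$ and $0<\gamma<\gamma_*$. If $c_0\zeta_\gamma(\rho)\le r\le\lambda\rho$, then every non-negative $r$-median function on $U$ is harmonic.
\end{theorem}

\noindent{\bf Proof.} Here constants may depend on $d,U,c_0,\lambda,\gamma$. Take $\ell(t)=\min\{c_0\zeta_\gamma(t),t/8\}$. Let $K(t)$ be the least $T\ge2$ such that $f\le TF$ on $\{\rho\ge t\}$. On $B(x,\lambda\rho(x))$ we have $(1-\lambda)\rho(x)\le\rho\le2\rho(x)$. So Lemmas \ref{L3} and \ref{L4} give, for $0<t\le\operatorname{diam}U$,
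\begin{equation}\label{apr}
K(t)\le C\,\ell\big((1-\lambda)t/4\big)^{-d}.
\end{equation}

Since $\gamma<\gamma_*$, we can choose $0<\eta\le\lambda/8$ so that $q=(1-\lambda)(1-\eta)$ satisfies $\theta q^{-\gamma}<1$ if $d\ge3$, and $\gamma\log(1/q)<1$ if $d=2$. The ball $B(x,\lambda\rho(x))$ is covered by a bounded number of balls $Q(z)$, on which $F$ is comparable to $F(x)$. Hence Corollary \ref{C1}$(ii)$ gives $\mathcal A(x)\le C\Phi\big(K((1-\lambda)\rho(x))\big)F(x)$. By Lemma \ref{L4}, there is $C_1\ge1$ with
\[
K(t)\le C_1\Phi(K(qt)).
\]
Fix $t$ and put $K_n=K(q^nt)$.

If $d\ge3$, then $\log K_n\le\log C_1+\theta\log K_{n+1}$, while $\log K_n=O(q^{-\gamma n})$ by (\ref{apr}). It follows that $\log K_0\le(\log C_1)/(1-\theta)$.

If $d=2$, put $x_n=\frac14(K_n/C_1)^{1/2}$. Then $x_{n+1}\ge e^{2x_n}/(4\sqrt{C_1})$. If $x_0\ge\log(4\sqrt{C_1})$, induction gives $x_{n+1}\ge e^{x_n}$, and so $K_n\ge\tw(n)$. But (\ref{apr}) gives $K_n\le\tw(\lceil\gamma n\log(1/q)\rceil+n_0)$ for some $n_0$, a contradiction. So $x_0<\log(4\sqrt{C_1})$.

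In both cases $K(t)$ is bounded independently of $t$ and $f$. \hfill$\Box$

\section{Sharpness of the conditions}

\subsection{A general construction}

We place narrow peaks on a sequence of small balls. The mean value property near each peak is restored by a ball which reaches the next, much higher, peak.

\begin{lemma}\label{L6}
For $0<\lambda\le1$ and $0<q<1$ there is $C_0=C_0(d,\lambda,q)$ with the following property. Let $z_k\in U$, $\rho_k=\rho(z_k)$ and $\varepsilon_k>0$ satisfy $\rho_{k+1}\le q\rho_k$ and $\varepsilon_k/\rho_k\to0$. Put
\[
D_k=B(z_k,\varepsilon_k),\quad\kappa_k=\kappa(\varepsilon_k/\rho_k),\quad m_1=1,\quad m_{k+1}=C_0(\rho_k/\varepsilon_k)^dm_k .
\]
Suppose that, for large $k$, $\overline{D_{k+1}}\subset B(y,\lambda\rho(y))$ for all $y\in B(z_k,2\varepsilon_k)$. Suppose also that, for some $x_0\in U$,
\begin{equation}\label{sum}
\sum_k\frac{m_k\,G(x_0,z_k)}{\rho_k^2\,\kappa_k}<\infty .
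\end{equation}
Then there is a positive, non-harmonic function $f\in C^\infty(U)$ which is $r$-median for some $r$ with
\begin{equation}\label{rb}
c\min\big\{\rho(y),\ \inf\{\varepsilon_k:2\rho_k>\rho(y)\}\big\}\le r(y)\le\lambda\rho(y).
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Constants may depend on $d,\lambda,q$. Discarding finitely many indices, we may assume that all $\varepsilon_k/\rho_k$ are as small as needed. Put $\delta=\min\{\lambda,1-q\}/4$. For $j\ne k$, the distance between $B(z_k,2\varepsilon_k)$ and $D_j$ is then at least $2\delta\rho_k$.

Let $\chi_k\le C\varepsilon_k^{-d}$ be a smooth probability density, radial about $z_k$, with compact support in $D_k$. With $C_1$ to be chosen, put
\[
a_k=\frac{C_1m_k}{\rho_k^2\kappa_k},\qquad f=\sum_ka_kG\chi_k+\sum_km_k\chi_k .
\]
By (\ref{sum}), the first sum is finite at $x_0$. It is therefore a potential with a smooth density, and $f\in C^\infty(U)$. The function $f$ is not harmonic, since $\int_{D_k}\Delta f=-a_k$.

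Let $y\in B(z_k,2\varepsilon_k)$ and $t<\rho(y)$. By (\ref{rep}),
\[
A_{y,t}(f)-f(y)=\sum_j\int\Big(m_j\frac{1_{B(y,t)}}{|B(y,t)|}-a_jg_{y,t}\Big)\chi_j-m_k\chi_k(y).
\]
For $t=\delta\rho_k$ only the index $j=k$ contributes, and $g_{y,t}\ge c\rho_k^{2-d}\kappa_k$ on $D_k$ by (\ref{pole}). Fix $C_1$ so large that the expression is negative for this $t$.

Next choose $t<\lambda\rho(y)$ with $D_{k+1}\subset B(y,t)$, so that $2\delta\rho_k\le t\le2\rho_k$. For $j\ne k$, (\ref{edge}) gives $g_{y,t}\le Ct^{-d}\rho_j^2$ on $D_j$. As $\kappa_j$ is large, this yields $a_jg_{y,t}\le m_j/(2|B(y,t)|)$ on $D_j$. By (\ref{rear}), $a_k\int g_{y,t}\chi_k\le Cm_k\rho_k^{-d}$. Consequently
\[
A_{y,t}(f)-f(y)\ge c\,m_{k+1}\rho_k^{-d}-Cm_k\varepsilon_k^{-d}>0
\]
if $C_0$ is large. By continuity in $t$, there is $r(y)\in(\delta\rho_k,\lambda\rho(y))$ with $A_{y,r(y)}(f)=f(y)$.

For all other $y$ put $r(y)=\min\{\lambda\rho(y),\operatorname{dist}(y,\bigcup_jD_j)\}$. Then $f$ is positive and harmonic in $B(y,r(y))$, so the mean value property holds. Moreover $\operatorname{dist}(y,D_j)\ge\varepsilon_j$ for all $j$, and $\operatorname{dist}(y,D_j)\ge\rho(y)/4$ if $\rho(y)\ge2\rho_j$. This proves (\ref{rb}). \hfill$\Box$

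\subsection{Balls which may reach the boundary}

\begin{theorem}\label{T5}
For every $\beta>\beta_*$ there are a bounded Lipschitz domain $U\subset\R^d$, a constant $c_0>0$, a function $r$ with $c_0\xi_\beta(\rho)\le r\le\rho$, and a positive $r$-median function in $C^\infty(U)$ which is not harmonic.
\end{theorem}

\noindent{\bf Proof.} Write $x=(x',x_d)$ and, for small $\alpha>0$, take
\[
U=\{x:|x|<1,\ x_d>-\alpha|x'|\}.
\]
The cone $\{x_d>-2\alpha|x'|\}$ carries a positive homogeneous harmonic function vanishing on its boundary. Its degree $p$ tends to $1$ as $\alpha\to0$. Fix $x_0\in U$ off the $x_d$-axis. By the maximum principle, $G(x_0,x)=O(|x|^p)$ as $x\to0$.

If $|y|<1/2$ and $|y'|\le\alpha y_d$, then $\rho(y)=|y|$. Let $z_k=(0,\rho_k)$, with $\rho_1$ small and $\rho_{k+1}\le\rho_k/2$, and let $\varepsilon_k=\xi_\beta(2\rho_k)$. For large $k$, $y\in B(z_k,2\varepsilon_k)$ and $z\in\overline{D_{k+1}}$, we have $\rho(y)=|y|$ and $|z|^2<2\,z\cdot y$. So the inclusion in Lemma \ref{L6} holds with $\lambda=1$.

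The $k$-th term of (\ref{sum}) is $O(m_k\rho_k^{\sigma})$, where $\sigma=p-2+(\beta-1)(d-2)$ if $d\ge3$, and $\sigma=p-2+\beta$ if $d=2$. Since $\beta>\beta_*$, we can choose $\alpha$ so that $\sigma>0$. The number $m_k$ depends only on $\rho_1,\dots,\rho_{k-1}$. So we can choose $\rho_k$ inductively with $m_k\rho_k^\sigma\le2^{-k}$. Lemma \ref{L6} applies, and (\ref{rb}) gives $r\ge c_0\xi_\beta(\rho)$. \hfill$\Box$

\subsection{Balls of radius at most $\lambda\rho$}

\begin{theorem}\label{T6}
Let $U\subset\R^d$ be any bounded domain, $0<\lambda<1$ and $\gamma>\gamma_*$. Then there are $c_0>0$, a function $r$ with $c_0\zeta_\gamma(\rho)\le r\le\lambda\rho$, and a positive $r$-median function in $C^\infty(U)$ which is not harmonic.
\end{theorem}

\noindent{\bf Proof.} Choose $q\in(1-\lambda,1)$ with $q^{-\gamma}>\frac{2d-2}{d-2}$ if $d\ge3$, and with $\gamma\log(1/q)>1$ if $d=2$. Join a point $x_0\in U$ to a nearest boundary point by a segment, and take $z_k$ on it with $\rho_k=q^k\rho(x_0)$. Then $|z_k-z_{k+1}|=(1-q)\rho_k$ and $1-q<\lambda$. So the inclusion in Lemma \ref{L6} holds as soon as $\varepsilon_k/\rho_k\to0$. The numbers $G(x_0,z_k)$ are bounded.

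Let $d\ge3$, $\varepsilon_k=\zeta_\gamma(2\rho_k)$ and $E_k=\log(1/\varepsilon_k)$. Then $E_{k+1}=q^{-\gamma}E_k$, and
\[
\log m_k\le\frac d{q^{-\gamma}-1}E_k+O(k),\qquad\log\kappa_k=(d-2)E_k+O(k).
\]
By the choice of $q$, we have $d/(q^{-\gamma}-1)<d-2$. Hence (\ref{sum}) holds, and (\ref{rb}) gives $r\ge c_0\zeta_\gamma(\rho)$.

Let $d=2$. Take $\varepsilon_1<1/2$ small and $\varepsilon_{k+1}=\exp(-\varepsilon_k^{-3})$. For large $k$ we have $m_{k+1}\le\varepsilon_k^{-5/2}$ and $\kappa_{k+1}\ge\varepsilon_k^{-3}/2$, so (\ref{sum}) holds. Since $4\varepsilon_{k+1}^{-3}\le\exp(4\varepsilon_k^{-3})$, there is $k_0$ with $1/\varepsilon_k\le\tw(k+k_0)$. The condition $2\rho_k>\rho(y)$ implies
\[
k\le\frac{\log(1/\rho(y))}{\log(1/q)}+O(1).
\]
As $\gamma\log(1/q)>1$, (\ref{rb}) again gives $r\ge c_0\zeta_\gamma(\rho)$. \hfill$\Box$

\begin{remark}
{\rm Theorems \ref{T4} and \ref{T6} do not decide the borderline case $\gamma=\gamma_*$. The exponent $\beta_*$ is optimal for the class of all bounded domains, and already for Lipschitz domains. We do not claim that it is optimal for each individual domain.}
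\end{remark}

\end{document}
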